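\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Partial regularity for chemotaxis-Navier-Stokes]{A short proof of partial regularity for the 3D chemotaxis-Navier-Stokes equations at the first blow-up time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bacteria that swim towards oxygen and move the surrounding fluid by their weight are modelled by the chemotaxis-Navier-Stokes equations. Chen, Li and Wang proved an $\varepsilon$-regularity criterion for this system in three dimensions, and deduced that the singular set at the first blow-up time has zero $\frac53$-dimensional Hausdorff measure. This note gives a short self-contained proof of both results. Measuring the entropy relative to a small constant density yields a single positive energy density, which obeys a pointwise differential inequality with a small flux. A radial backward heat kernel then reduces the criterion to one scalar recursion. The proof needs no smallness of $n\ln n$ and improves the dependence of the threshold on the data.
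\end{abstract}

\maketitle

{\small\noindent{\bf Keywords:} chemotaxis-Navier-Stokes, $\varepsilon$-regularity, relative entropy.

\noindent{\bf Mathematics Subject Classification:} 35Q30; 35Q35; 35B65.}

\section{The question}

With constant sensitivity and linear consumption, the model of Tuval et al.\ \cite{Tuval} for aerobic bacteria in a viscous incompressible fluid reads
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
&\partial_t n+u\cdot\nabla n-\Delta n=-\dv(n\nabla c),\\
&\partial_t c+u\cdot\nabla c-\Delta c=-cn,\\
&\partial_t u+u\cdot\nabla u-\Delta u+\nabla p=-n\nabla\phi,\qquad \dv u=0 .
\end{aligned}
\right.
\end{equation}
The unknowns are the cell density $n$, the oxygen concentration $c$, the velocity $u$ and the pressure $p$. The potential $\phi$ is given and has bounded gradient.

In three dimensions, Duan-Lorz-Markowich \cite{DLM} obtained global solutions near constant states, and Chae-Kang-Lee \cite{CKL} obtained local regular solutions for large data. Global weak solutions were constructed by Winkler \cite{W16} in bounded convex domains, and by He-Zhang \cite{HZ} and Kang-Lee-Winkler \cite{KLW} in $\R^3$.

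For the Navier-Stokes equations, the size of the singular set was estimated by Scheffer \cite{Sch} and Caffarelli-Kohn-Nirenberg \cite{CKN}; see also Lin \cite{Lin}. Chen-Li-Wang \cite{CLW} extended this theory to \eqref{eq:system} at the first blow-up time, where they showed that the singular set has zero $\frac53$-dimensional measure. For suitable weak solutions, Chen-Li-Wang-Wang \cite{CLWW1,CLWW2} proved existence and bounded the dimension of the singular set by one. Chen-Yu \cite{CY} showed, in a half-space, that its one-dimensional measure vanishes. Related local estimates enter the global regularity theorems of Shi-Wang-Yang for the Stokes coupling \cite{SWY1} and for the system without fluid \cite{SWY2}.

The entropy $n\ln n$ changes sign and is not homogeneous. For this reason the regularity arguments of \cite{CLW,CLWW2,CY,SWY1} carry a weighted estimate for the mass alongside the local energy inequality. The question considered here is the following.

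\smallskip
\noindent{\it Can the results of \cite{CLW} be derived directly from one inequality for one positive quantity?}
\smallskip

We show that they can. We first fix the class of solutions.

\begin{definition}\label{def:sol}
A solution of \eqref{eq:system} in $\R^3\times(-1,0)$ is \emph{regular} if $n>0$, $c\ge0$ and, for every $T\in(-1,0)$,
\[
n,\ c,\ \nabla c,\ u\in L^\infty(-1,T;H^2(\R^3))\cap W^{1,\infty}(-1,T;L^2(\R^3)).
\]
It has \emph{finite energy} if, on the whole of $\R^3\times(-1,0)$,
\[
n\in L^\infty_tL^1_x,\qquad \nabla\sqrt{n+1}\in L^2_tL^2_x,\qquad u,\ \nabla\sqrt c\in L^\infty_tL^2_x\cap L^2_tH^1_x .
\]
\end{definition}

The solutions treated in \cite{CLW} are the $H^2\times H^3\times H^3$ solutions that are also weak solutions in the sense of \cite[Definition 3]{CLW}. They are regular and have finite energy. The pressure is determined up to a function of time, and any choice is allowed below.

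Let $\Lambda_0,\Lambda_1$ be any constants such that
\begin{equation}\label{eq:Lambda}
1+c\le\Lambda_0,\qquad 1+|\nabla\phi|\le\Lambda_1,\qquad\text{and put}\quad K=\Lambda_0\Lambda_1\ge 1 .
\end{equation}
By the maximum principle for $c$, the values $\Lambda_0=108\|1+c(\cdot,-1)\|_\infty$ and $\Lambda_1=1+\|\nabla\phi\|_\infty$ used in \cite{CLW} are admissible.

For $z=(x,t)$ let $Q_r(z)=B_r(x)\times(t-r^2,t)$. The point $z$ is \emph{regular} if $(n,\nabla c,u)$ is bounded in some $Q_r(z)$, and \emph{singular} otherwise. We write
\[
W=\big(\sqrt n,\ \nabla\sqrt{c+1},\ u\big),\qquad
\E(f;Q_r(z))=\sup_{t-r^2<\tau<t}\int_{B_r(x)}|f(\cdot,\tau)|^2+\int_{Q_r(z)}|\nabla f|^2 .
\]
The main theorem is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $\varepsilon_1>0$ with the following property. If a regular solution satisfies
\begin{equation}\label{eq:main}
\E(W;Q_1(z_0))+\int_{Q_1(z_0)}|p|^{\frac32}\le\frac{\varepsilon_1}{(\Lambda_0\Lambda_1)^2}
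\end{equation}
at $z_0=(x_0,0)$, then $n+|\nabla c|^2+|u|^2$ is bounded in $Q_{1/2}(z_0)$ by an absolute constant. In particular, $z_0$ is a regular point.
\end{theorem}

\begin{remark}
(i) Theorem \ref{thm:main} contains \cite[Theorem 4]{CLW}. There the left side of \eqref{eq:main} also includes the integral of $|n\ln n|$, and the exponent on the right is $4+4\alpha_0$ with $\alpha_0>0$. A criterion without the logarithmic term, with an unspecified dependence of the threshold on the data, is already in \cite{CY}.

(ii) Three devices shorten the proof. First, we use the entropy $n\ln(n/a)+2a$, where $a$ is the size that $n$ is expected to have. It dominates $n$, so neither the mass nor the negative part of $n\ln n$ has to be estimated. Second, the energy inequality is pointwise, and all its error terms except the pressure are bounded at once by a small multiple of the power $\frac32$ of the energy density. Third, the test function is radial, and $u$ has zero flux through spheres. A different mean can therefore be subtracted from the pressure on each shell, which replaces the double dyadic decomposition of \cite{CLW}.
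\end{remark}

\begin{remark}
The contribution of this note is the way the ingredients are combined, and their sources are as follows. The sum of entropy, Fisher information and kinetic energy goes back to \cite{DLM,W12}, and its localization in the variable $\sqrt{c+1}$ is due to \cite{CLW}. A pointwise calculation equivalent to \eqref{eq:v} appears in \cite{SWY1}. Inequality \eqref{eq:quartic} is the pointwise form of Winkler's bound \cite{W12} for $\int|\nabla c|^4/c^3$. A normalized density is used in \cite{SWY1}, and the relative entropy $n\ln(n/\kappa)-n+\kappa$ is used, together with the mass equation, in \cite{SWY2}. Induction on scales with a backward heat kernel is the method of \cite{Sch,CKN}, which \cite{CLW} also follows. Lemma \ref{lem:pressure} is the usual splitting of the pressure, as in \cite{Lin}.
\end{remark}

The remaining results of \cite{CLW} follow quickly. The next three statements contain Theorem 7, Corollary 9 and Theorem 11 of that paper, respectively.

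\begin{theorem}\label{thm:Lp}
There is an absolute constant $\varepsilon_2>0$ such that $z_0=(x_0,0)$ is a regular point of a regular solution whenever
\begin{equation}\label{eq:L3}
\int_{Q_1(z_0)}n^{\frac32}(1+|\ln n|)^{\frac32}+|\nabla\sqrt{c+1}|^3+|u|^3+|p|^{\frac32}\le\varepsilon_2K^{-4}
\end{equation}
or
\begin{equation}\label{eq:L103}
\int_{Q_1(z_0)}n^{\frac53}+|\nabla\sqrt{c+1}|^{\frac{10}3}+|u|^{\frac{10}3}+|p|^{\frac53}\le\varepsilon_2K^{-4}.
\end{equation}
\end{theorem}

The parabolic Hausdorff measure of a set $\mathcal S\subset\R^3\times\R$ is
\[
\mathcal P^\alpha(\mathcal S)=\lim_{\eta\to0}\ \inf\Big\{\sum_jr_j^\alpha:\ \mathcal S\subset\bigcup_jQ_{r_j}(z_j),\ r_j\le\eta\Big\}.
\]

\begin{corollary}\label{cor:singular}
For a regular solution of finite energy, the set $\mathcal S$ of singular points at time $0$ satisfies $\mathcal P^{5/3}(\mathcal S)=0$.
\end{corollary}

\begin{theorem}\label{thm:nopressure}
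There is an absolute constant $\varepsilon_3>0$ such that $z_0=(x_0,0)$ is a regular point of a regular solution of finite energy whenever
\[
\limsup_{r\to0}\ r^{-1}\E(W;Q_r(z_0))\le\varepsilon_3K^{-2}.
\]
\end{theorem}

Section 2 contains the pointwise energy inequality and the pressure estimate. Theorem \ref{thm:main} is proved in Section 3, Theorem \ref{thm:Lp} and Corollary \ref{cor:singular} in Section 4, and Theorem \ref{thm:nopressure} in Section 5.

Unless stated otherwise, constants $C$ are absolute. They never depend on $\Lambda_0$, $\Lambda_1$ or the parameter $\delta$ introduced below.

\section{Preliminaries and two lemmas}

Let $\Gamma(x)=1/(4\pi|x|)$ and $T_{ij}=\partial_i\partial_j(-\Delta)^{-1}$. We use three classical facts. The first is the Calder\'on-Zygmund theorem: $T_{ij}$ is bounded on $L^\gamma(\R^3)$ for $1<\gamma<\infty$ (see \cite{Stein}). The second is the interior estimate
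\begin{equation}\label{eq:harmonic}
\sup_{B_{r/2}}|\nabla f|\le Cr^{-3}\|f\|_{L^{3/2}(B_r)}\qquad\text{for $f$ harmonic in $B_r$}.
\end{equation}
The third is the parabolic Sobolev inequality
\begin{equation}\label{eq:sobolev}
\int_{Q_r}|f|^{\frac{10}3}\le C\,\E(f;Q_r)^{\frac53}.
\end{equation}
For $r=1$ it is obtained by integrating $\int_{B_1}|f|^{10/3}\le C\|f\|_{L^2(B_1)}^{4/3}\|f\|_{H^1(B_1)}^2$ in time, and the general case follows by scaling.

Fix a regular solution and a parameter $\delta\in(0,1]$. Put
\[
a=\frac{\delta^2}{\Lambda_0\Lambda_1^2},\qquad s=\sqrt{c+1},\qquad v=\nabla s,\qquad h(n)=n\ln\frac na+2a,
\]
and define the normalized unknowns and the energy density by
\[
U=\frac{(\sqrt n,\ v,\ \sqrt{\Lambda_0}\,u)}{\sqrt a},\qquad
q=\frac{p}{a\Lambda_1},\qquad
e=\frac{h(n)+2|v|^2+7\Lambda_0|u|^2}{a}.
\]
Applying $y-1\le y\ln y\le 9y^{10/9}$ to $y=n/a$, we get $h\ge n+a$ and
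\begin{equation}\label{eq:eU}
1+|U|^2\le e,\qquad e^{\frac32}\le C\big(1+|U|^{\frac{10}3}\big).
\end{equation}
Since $1\le s^2\le\Lambda_0$, the first inequality gives
\begin{equation}\label{eq:small}
n+|v|^2\le ae,\qquad s|v|\le\delta e^{\frac12},\qquad K|u|\le\delta e^{\frac12}.
\end{equation}
Since $1/a\le\Lambda_0/a=K^2/\delta^2$, we also have
\begin{equation}\label{eq:UW}
|U|\le\frac K\delta|W|,\qquad|\nabla U|\le\frac K\delta|\nabla W|,\qquad q=\frac K{\delta^2}\,p .
\end{equation}

On compact subsets of $\R^3\times(-1,0)$ the functions $n,c,\nabla c,u$ are continuous, by interpolation in Definition \ref{def:sol}, and $n$ is bounded away from zero. On such sets their gradients lie in $L^6$, while their time derivatives, their Hessians and $\nabla p$ lie in $L^2$. This justifies the chain rules and integrations by parts below, and shows that $e$ is continuous.

\begin{lemma}[Pointwise energy inequality]\label{lem:energy}
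There is a vector field $F$ with $|F|\le6\delta e^{3/2}$ such that, almost everywhere and in the sense of distributions,
\begin{equation}\label{eq:energy}
\partial_te-\Delta e+\tfrac14|\nabla U|^2+\dv\big(F+14Kqu\big)\le14\,\delta e^{\frac32}.
\end{equation}
\end{lemma}

\begin{proof}
Let $L=\partial_t+u\cdot\nabla-\Delta$, so that $L(f(g))=f'(g)Lg-f''(g)|\nabla g|^2$. As $h''=1/n$ and $\nabla c=2sv$, the equation for $n$ gives
\begin{equation}\label{eq:h}
Lh+\dv(2snh'v)=2s\,v\cdot\nabla n-\frac{|\nabla n|^2}{n}.
\end{equation}

Introduce the matrices $Y=s^{-1}v\otimes v$ and $X=\nabla v-Y$. In the Frobenius norm,
\[
|Y|=\tr Y=s^{-1}|v|^2,\qquad v\cdot\nabla\big(s^{-1}|v|^2\big)=2\nabla v:Y-|Y|^2=|\nabla v|^2-|X|^2 .
\]
The equation for $c$ reads $Ls=s^{-1}|v|^2-\frac12(s-s^{-1})n$. Inserting it in the identity $\frac12L|v|^2=v\cdot\nabla(Ls)-|\nabla v|^2-s\nabla u:Y$ yields
\begin{equation}\label{eq:v}
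2L|v|^2=-4|X|^2-4s\nabla u:Y-2(s-s^{-1})\,v\cdot\nabla n-2(1+s^{-2})\,n|v|^2 .
\end{equation}
Next, $\dv v=\tr X+|Y|$ and $|\tr X|\le2|X|$, so
\begin{equation}\label{eq:quartic}
-\dv\big(s^{-1}|v|^2v\big)=-2|Y|^2-2X:Y-|Y|\tr X\le-2|Y|^2+4|X||Y| .
\end{equation}
Finally, the equation for $u$ gives
\begin{equation}\label{eq:u}
7\Lambda_0L|u|^2+14\Lambda_0\dv(pu)\le-14\Lambda_0|\nabla u|^2+14Kn|u| .
\end{equation}

Add \eqref{eq:h}--\eqref{eq:u}. The terms $\pm2s\,v\cdot\nabla n$ cancel, and the three remaining cross terms satisfy
\begin{gather*}
\frac2s\,v\cdot\nabla n\le\frac{|\nabla n|^2}{2n}+\frac{2n|v|^2}{s^2},\qquad
4|X||Y|\le3|X|^2+\frac43|Y|^2,\\
4s|\nabla u||Y|\le\frac13|Y|^2+12\Lambda_0|\nabla u|^2 .
\end{gather*}
Hence the sum of the right sides is at most
\[
-2|\nabla\sqrt n|^2-|X|^2-\tfrac13|Y|^2-2\Lambda_0|\nabla u|^2+14Kn|u|
\le-\tfrac a4|\nabla U|^2+14a\delta e^{\frac32},
\]
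where we used $|\nabla v|^2=|X+Y|^2\le4|X|^2+\frac43|Y|^2$ and \eqref{eq:small}. Divide by $a$ and note that $\Lambda_0p/a=Kq$ and $u\cdot\nabla e=\dv(eu)$. This gives \eqref{eq:energy} with
\[
F=eu+a^{-1}\big(2snh'-s^{-1}|v|^2\big)v .
\]
From $nh'=h+n-2a$ and $h\ge n+a$ we get $|nh'|\le2h\le2ae$. Therefore $|F|\le(1+4+1)\delta e^{3/2}$ by \eqref{eq:small}.
\end{proof}

For cylinders $Q_r\subset\R^3\times(-1,0)$ with a common centre, let $(q)_r(t)$ be the mean of $q(\cdot,t)$ over $B_r$, and put
\[
I(r)=r^{-4}\int_{Q_r}e^{\frac32},\qquad P(r)=r^{-4}\int_{Q_r}|q-(q)_r|^{\frac32}.
\]

\begin{lemma}[Pressure estimate]\label{lem:pressure}
There is an absolute constant $\theta\in(0,\frac12]$ such that, for $r\le1$,
\[
P(\theta r)\le\frac12P(r)+Cr^{-4}\int_{Q_r}|U|^3 .
\]
\end{lemma}

\begin{proof}
The divergence of the equation for $u$ is $-\Delta q=\partial_i\partial_jG_{ij}+\partial_ig_i$, where $G=u\otimes u/(a\Lambda_1)$ and $g=n\nabla\phi/(a\Lambda_1)$. Both $|G|$ and $|g|$ are at most $|U|^2$. At a fixed time let
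\[
q_1=T_{ij}(\mathbf 1_{B_r}G_{ij})+\partial_i\Gamma*(\mathbf 1_{B_r}g_i),\qquad q_2=q-(q)_r-q_1 .
\]
By the Calder\'on-Zygmund theorem and Young's inequality with $\nabla\Gamma\in L^1(B_2(0))$, we have $\|q_1\|_{L^{3/2}(B_r)}\le C\|U\|_{L^3(B_r)}^2$. The function $q_2$ is harmonic in $B_r$, so \eqref{eq:harmonic} gives, for any $\theta\le\frac12$,
\[
\|q_2-(q_2)_{\theta r}\|_{L^{3/2}(B_{\theta r})}\le C\theta^3\|q_2\|_{L^{3/2}(B_r)} .
\]
Consequently
\[
\|q-(q)_{\theta r}\|_{L^{3/2}(B_{\theta r})}\le C\theta^3\|q-(q)_r\|_{L^{3/2}(B_r)}+C\|U\|^2_{L^3(B_r)} .
\]
Raising this to the power $\frac32$ and integrating in time, we find
\[
P(\theta r)\le C\theta^{\frac12}P(r)+C(\theta r)^{-4}\int_{Q_r}|U|^3 .
\]
It remains to fix $\theta$ so that $C\theta^{1/2}\le\frac12$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The normalization has moved all smallness into the factor $\delta$ of Lemma \ref{lem:energy}, so the normalized quantities need only be bounded.

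\begin{proposition}\label{prop:key}
For every $A\ge1$ there is $\delta(A)\in(0,1]$ with the following property. If $e$ and $q$ are defined with $\delta=\delta(A)$ and
\begin{equation}\label{eq:A}
\int_{Q_1(z_0)}e^{\frac32}+|q|^{\frac32}\le A
\end{equation}
at $z_0=(x_0,0)$, then $n+|\nabla c|^2+|u|^2\le C(A)$ in $Q_{1/2}(z_0)$.
\end{proposition}

\begin{proof}
In this proof $C$ may depend on $A$, and $\delta$ is chosen in Step III. Fix $z\in Q_{1/2}(z_0)$. The cylinder $Q_{1/2}(z)$ lies in $Q_1(z_0)$ and has compact closure in $\R^3\times(-1,0)$. Translate $z$ to the origin, centre all cylinders there, and set
\[
r_k=\tfrac12\theta^k,\qquad S_m=\sum_{k=0}^m\big(I(r_k)+P(r_k)\big).
\]
By \eqref{eq:A}, every $S_m$ is finite and $S_0\le C$.

\smallskip
{\bf Step I. The test function.}
Fix a smooth function $0\le\xi\le1$, radial in $x$, which equals $1$ on $Q_{1/4}$ and vanishes when $|x|\ge\frac13$ or $t\le-\frac19$. Given $m\ge0$, let $\rho=r_{m+1}\le\frac14$ and
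\[
\psi=\xi\Psi,\qquad\Psi(x,t)=(\rho^2-t)^{-\frac32}\exp\Big(-\frac{|x|^2}{4(\rho^2-t)}\Big),\qquad t\le0 .
\]
Then $\partial_t\Psi+\Delta\Psi=0$. With $d=(\rho^2+|x|^2+|t|)^{1/2}$ we have $\Psi\le Cd^{-3}$ and $|\nabla\Psi|\le Cd^{-4}$. Split $Q_{1/2}$ into the sets
\[
R_k=Q_{r_k}\setminus Q_{r_{k+1}}\quad(0\le k<m),\qquad R_m=Q_{r_m}.
\]
On $R_k$ we have $\theta r_k\le d\le1$, and outside $Q_{1/4}$ we have $d\ge\frac14$. Hence
\begin{equation}\label{eq:psi}
\psi\ge C^{-1}\rho^{-3}\ \text{ on }Q_\rho,\qquad
|\partial_t\psi+\Delta\psi|\le C,\qquad
\psi+|\nabla\psi|\le Cr_k^{-4}\ \text{ on }R_k .
\end{equation}

On each sphere centred at the origin, $\nabla\psi(\cdot,t)$ is a constant multiple of the unit normal. Since $\dv u=0$, the integral of $u\cdot\nabla\psi$ over the sphere vanishes. Each time slice $R_k(t)$ of $R_k$ is a union of such spheres, so
\begin{equation}\label{eq:flux}
\int_{R_k(t)}q\,u\cdot\nabla\psi\,dx=\int_{R_k(t)}\big(q-(q)_{r_k}\big)\,u\cdot\nabla\psi\,dx .
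\end{equation}

\smallskip
{\bf Step II. The estimate at the next scale.}
For $-\frac14<\tau<0$, multiply \eqref{eq:energy} by $\psi$ and integrate over $Q^\tau=B_{1/2}\times(-\frac14,\tau)$. Using \eqref{eq:psi}, \eqref{eq:flux}, $|F|\le6\delta e^{3/2}$ and $K|u|\le\delta e^{1/2}$, we obtain
\begin{align*}
\int_{B_{1/2}}(e\psi)(\cdot,\tau)&+\frac14\int_{Q^\tau}|\nabla U|^2\psi\\
&\le\int_{Q^\tau}\Big(e(\partial_t\psi+\Delta\psi)+(F+14Kqu)\cdot\nabla\psi+14\delta e^{\frac32}\psi\Big)\\
&\le C\int_{Q_{1/2}}e+C\delta\sum_{k=0}^mr_k^{-4}\int_{R_k}\Big(e^{\frac32}+|q-(q)_{r_k}|\,e^{\frac12}\Big)\\
&\le C(1+\delta S_m).
\end{align*}
The last line follows from $e\le e^{3/2}$, \eqref{eq:A} and Young's inequality. Since $|U|^2\le e$, the lower bound for $\psi$ gives $\E(U;Q_\rho)\le C\rho^3(1+\delta S_m)$. By \eqref{eq:eU} and \eqref{eq:sobolev},
\begin{equation}\label{eq:average}
r_{m+1}^{-5}\int_{Q_{r_{m+1}}}e^{\frac32}\le C(1+\delta S_m)^{\frac53}\qquad\text{for every }m\ge0 .
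\end{equation}

\smallskip
{\bf Step III. The recursion.}
The sequence $S_m$ is nondecreasing, so \eqref{eq:average} gives $I(r_k)\le Cr_k(1+\delta S_m)^{5/3}$ for $1\le k\le m+1$. As $\sum_kr_k\le1$ and $I(r_0)\le C$,
\[
\sum_{k=0}^{m+1}I(r_k)\le C(1+\delta S_m)^{\frac53}.
\]
By Lemma \ref{lem:pressure}, $P(r_{k+1})\le\frac12P(r_k)+CI(r_k)$. Summing over $0\le k\le m$ and absorbing the first term on the right, we get
\[
\sum_{k=0}^{m+1}P(r_k)\le2P(r_0)+C\sum_{k=0}^mI(r_k).
\]
Thus there is $C_*\ge1$, depending only on $A$, such that
\[
S_0\le C_*,\qquad S_{m+1}\le C_*(1+\delta S_m)^{\frac53}.
\]
Choose $\delta(A)=1/(4C_*)$. If $\delta S_m\le1$, then $\delta S_{m+1}\le2^{5/3}/4<1$. By induction, $\delta S_m\le1$ for all $m$.

Now let $m\to\infty$ in \eqref{eq:average}. Since $e$ is continuous at $z$, we obtain $e(z)\le C$, with $C$ independent of $z\in Q_{1/2}(z_0)$. Finally, $n+|\nabla c|^2+|u|^2\le6e$ by \eqref{eq:small}.
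\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\delta\in(0,1]$, and suppose that \eqref{eq:main} holds with $\varepsilon_1=\delta^3$. By \eqref{eq:UW},
\[
\E(U;Q_1(z_0))+\int_{Q_1(z_0)}|q|^{\frac32}\le1 .
\]
Then \eqref{eq:eU} and \eqref{eq:sobolev} give \eqref{eq:A} with an absolute constant $A$, which does not depend on $\delta$. Take $\delta=\delta(A)$ and apply Proposition \ref{prop:key}.
\end{proof}

\section{The estimate of the singular set}

\begin{proof}[Proof of Theorem \ref{thm:Lp}]
Let $\delta\in(0,1]$, $\varepsilon_2=\delta^4$ and $M=K^2/\delta^2\ge1$, so that $\varepsilon_2K^{-4}=M^{-2}$. We have $1/a\le\Lambda_0/a=M$, $|q|\le M|p|$ and $\ln(n/a)\le|\ln n|+3M^{1/3}$. Hence
\[
e\le2+CM^{\frac43}\big(n(1+|\ln n|)+|v|^2+|u|^2\big),
\]
and \eqref{eq:L3} implies \eqref{eq:A} with an absolute constant $A$. So does \eqref{eq:L103}, because \eqref{eq:eU} and \eqref{eq:UW} give
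\[
e^{\frac32}+|q|^{\frac32}\le C+CM^{\frac53}\big(|W|^{\frac{10}3}+|p|^{\frac53}\big).
\]
Take the larger of the two constants $A$, put $\delta=\delta(A)$, and apply Proposition \ref{prop:key}.
\end{proof}

For $0<r\le1$, the functions
\begin{equation}\label{eq:scaling}
(r^2n,\ c,\ ru,\ r^2p,\ \phi)(x_0+rx,\ r^2t)
\end{equation}
again form a regular solution and its potential. They satisfy \eqref{eq:Lambda} with the same $\Lambda_0$ and $\Lambda_1$.

\begin{proof}[Proof of Corollary \ref{cor:singular}]
Let $f$ denote the integrand in \eqref{eq:L103}.

\smallskip
{\bf Step I. Integrability.}
We show that, for a suitable choice of the pressure, $f\in L^1(B_R\times(-1,0))$ for every $R$. By \eqref{eq:sobolev} and the finite energy, $\sqrt{n+1}$ and $\nabla\sqrt c$ belong to $L^{10/3}(B_R\times(-1,0))$. So does $v$, since $|v|\le|\nabla\sqrt c|$. The whole-space form of \eqref{eq:sobolev} gives $u\in L^{10/3}(\R^3\times(-1,0))$.

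We may take
\[
p=T_{ij}(u_iu_j)+\partial_i\Gamma*(n\partial_i\phi).
\]
Indeed, for almost every $t$ the difference between this expression and any given pressure is harmonic with gradient in $L^2(\R^3)$, so it is constant. The first term lies in $L^{5/3}(\R^3\times(-1,0))$. In the second, split $\nabla\Gamma$ at $|x|=1$. The inner part is integrable, and $n\in L^{5/3}(B_{R+1}\times(-1,0))$. The outer part is bounded, and $n\in L^\infty_tL^1_x$. Therefore
\begin{equation}\label{eq:p53}
p\in L^{\frac53}(B_R\times(-1,0))\qquad\text{for every }R .
\end{equation}

\smallskip
{\bf Step II. Covering.}
If $(x,0)\in\mathcal S$, then Theorem \ref{thm:Lp} and the scaling \eqref{eq:scaling} give
\[
\int_{Q_r(x,0)}f>\varepsilon_2K^{-4}r^{\frac53}\qquad\text{for every }0<r\le1 .
\]
Let $\mathcal S_R=\mathcal S\cap(B_R\times\{0\})$, and choose a maximal family $(x_1,0),\dots,(x_J,0)$ in $\mathcal S_R$ with mutual distances at least $2r$. The cylinders $Q_{2r}(x_j,r^2)$ cover $\mathcal S_R$. The cylinders $Q_r(x_j,0)$ are disjoint, so
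\[
Jr^{\frac53}\le\frac{K^4}{\varepsilon_2}\int_{B_{R+1}\times(-r^2,0)}f\longrightarrow0\qquad\text{as }r\to0 .
\]
Thus $\mathcal P^{5/3}(\mathcal S_R)=0$ for every $R$, and $\mathcal P^{5/3}(\mathcal S)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:nopressure}}

Let $\delta\in(0,1]$ and $\varepsilon_3=\delta^2$, and centre all cylinders at $z_0$. By \eqref{eq:UW}, there is $\bar r\in(0,1]$ such that $r^{-1}\E(U;Q_r)\le2$ for all $r\le\bar r$. For these $r$, H\"older's inequality and \eqref{eq:sobolev} give $r^{-2}\int_{Q_r}|U|^3\le C$.

The quantity $D(r)=r^2P(r)$ is finite by \eqref{eq:p53}, and Lemma \ref{lem:pressure} yields
\[
D(\theta r)\le\tfrac12D(r)+C\qquad(r\le\bar r).
\]
Hence $D(\theta^k\bar r)\le2^{-k}D(\bar r)+2C$, and we can fix $r\le\bar r$ with $D(r)\le2C+1$.

Replace $p$ by $p-(p)_r$ and rescale by \eqref{eq:scaling}. The normalized unknowns $\widetilde U,\widetilde q$ of the rescaled solution satisfy
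\[
\E(\widetilde U;Q_1(0,0))=r^{-1}\E(U;Q_r)\le2,\qquad\int_{Q_1(0,0)}|\widetilde q|^{\frac32}=D(r)\le2C+1 .
\]
By \eqref{eq:eU} and \eqref{eq:sobolev}, the rescaled solution satisfies \eqref{eq:A} at the origin, with an absolute constant $A$ that does not depend on $\delta$. Take $\delta=\delta(A)$. Proposition \ref{prop:key} shows that $(n,\nabla c,u)$ is bounded in $Q_{r/2}(z_0)$. \qed

\end{document}
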